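\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Omin}{\mathcal O_{\min,k}}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Smallest nilpotent orbits with rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an isotropic absolutely almost simple group over an arbitrary field $k$.
We show that the non-zero nilpotent adjoint orbits having a $k$-point have a minimum
for the closure ordering, apart from an explicit list of cases in characteristics
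$2$ and $3$, where there are exactly two minimal orbits. We determine these orbits
from the Tits index. Over a perfect field, we prove that a minimum also exists in
every irreducible representation of a reductive group that has finitely many nilpotent
orbits and on which some split torus acts non-trivially. Finally, we count the rational
orbits in the minimum, for all such representations over $\R$ and for adjoint
representations over $p$-adic fields. Okuda's theorems are the case of the adjoint
representation over $\R$.
\end{abstract}
\maketitle

\section{Introduction and statement of main results}

Let $k$ be a field of characteristic $p\ge0$, let $G$ be a connected reductive
$k$-group, and let $V$ be a finite-dimensional $G$-module defined over $k$.
Varieties are identified with their points over an algebraic closure $\bar k$,
so a $G$-orbit means a $G(\bar k)$-orbit. A vector $v$ is \emph{nilpotent} if
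$0\in\overline{Gv}$. Orbits are ordered by inclusion of their closures.
We fix a maximal $k$-split torus $S$, its centralizer $L$, and a minimal parabolic
$k$-subgroup $P=LU$ with unipotent radical $U$.

Okuda \cite[Theorem 1.1]{Ok} proved that if $k=\R$ and $V$ is a non-compact absolutely
simple Lie algebra, then the non-zero nilpotent orbits with a real point have a minimum.
In this paper we remove the restriction on the field, and then relax the restriction
on the representation.

Suppose first that $G$ is absolutely almost simple, of any isogeny type, and that
$S\neq1$. Write $\mathcal N_k$ for the poset of non-zero nilpotent orbits in
$\g=\operatorname{Lie}G$ that meet $\g(k)$. Let $\phi$ be the highest root,
$\lambda$ the highest restricted root, and $\g_\lambda$ the root space of $\lambda$.
We call $p$ \emph{special} if $p=2$ and $G$ has type $B_n$, $C_n$ ($n\ge2$) or $F_4$,
or if $p=3$ and $G$ has type $G_2$. Our first theorem holds for every field, perfect or not.

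\begin{thm}\label{A}
\begin{enumerate}
\item If $p$ is not special, then $\g_\lambda(k)\setminus\{0\}$ lies in a single
orbit $\Omin$, and this orbit is the minimum of $\mathcal N_k$.
\item If $p$ is special and $\dim\g_\lambda\ge2$, then $\mathcal N_k$ still has a minimum $\Omin$.
\item If $p$ is special and $\dim\g_\lambda=1$, then $\mathcal N_k$ has exactly two
minimal elements, the orbits of long and of short root vectors.
\end{enumerate}
In cases {\rm(1)} and {\rm(2)}, we have $\dim GX\ge\dim\Omin$ for every $X\in\g(k)$
not fixed by $G$, whether nilpotent or not.
\end{thm}

The second theorem identifies the minimum. Put $r=|\phi|^2/|\lambda|^2$, and let
$2\rho$ be the sum of the positive roots.

\begin{thm}\label{B}
\begin{enumerate}
\item The following conditions are equivalent:
\begin{enumerate}
\item the orbit of long root vectors has no $k$-point;
\item $\dim\g_\lambda\ge2$;
\item some non-distinguished node of the Tits index is adjacent to $-\phi$ in the
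extended Dynkin diagram;
\item the Tits index of $G$ occurs in Table \ref{T}.
\end{enumerate}
\item If $p$ is not special, then $\Omin$ is the orbit of a sum of root vectors
$e_{\beta_1}+\dots+e_{\beta_r}$, where the $\beta_i$ are mutually orthogonal long roots
with $\sum\beta_i^\vee=\lambda^\vee$. Its dimension is $\ip{2\rho}{\lambda^\vee}$.
For $p=0$, its weighted Dynkin diagram is that of $\lambda^\vee$.
\item If $p$ is special and $\dim\g_\lambda\ge2$, then $p=2$. For the indices $B_{n,1}$
and $F_{4,1}^{21}$, the orbit $\Omin$ is that of a short root vector. For
$C^{(d)}_{n,\ell}$ it is that of
$e_{\varepsilon_1+\varepsilon_2}+e_{\varepsilon_3+\varepsilon_4}+\dots+e_{\varepsilon_{d-1}+\varepsilon_d}$.
\end{enumerate}
\end{thm}

\begin{table}[ht]
\caption{The cases with $\dim\g_\lambda\ge2$. Indices are named as in \cite{Ti}, roots are
numbered as in Bourbaki, and $N$ is the dimension of the natural module. The labels
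refer to $p=0$, and the dimensions to any non-special $p$.}\label{T}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lllll}\toprule
Index & $\lambda^\vee$ & $r$ & Label & $\dim\Omin$\\ \midrule
${}^{1,2}A^{(d)}_{N-1,\ell}$, $d\ge2$ & $\varpi_d^\vee+\varpi_{N-d}^\vee$ & $d$ & $(2^d,1^{N-2d})$ & $2d(N-d)$\\
$B_{n,1}$, ${}^{1,2}D^{(1)}_{n,1}$ & $2\varepsilon_1$ & $2$ & $(3,1^{N-3})$ & $2N-4$\\
$C^{(d)}_{n,\ell}$, $d\ge2$ & $\varepsilon_1+\dots+\varepsilon_d$ & $d$ & $(2^d,1^{N-2d})$ & $d(N-d+1)$\\
${}^{1,2}D^{(d)}_{n,\ell}$, $d\ge4$ & $\varepsilon_1+\dots+\varepsilon_d$ & $d/2$ & $(2^d,1^{N-2d})$ & $d(N-d-1)$\\
${}^1E_{6,2}^{28}$, ${}^2E_{6,1}^{29}$ & $\varpi_1^\vee+\varpi_6^\vee$ & $2$ & $2A_1$ & $32$\\
$E_{7,1}^{48}$ & $\varpi_6^\vee$ & $2$ & $2A_1$ & $52$\\
$E_{7,1}^{78}$ & $2\varpi_7^\vee$ & $3$ & $(3A_1)''$ & $54$\\
$E_{8,1}^{91}$ & $\varpi_1^\vee$ & $2$ & $2A_1$ & $92$\\
$F_{4,1}^{21}$ & $\varpi_4^\vee$ & $2$ & $\tilde A_1$ & $22$\\ \bottomrule
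\end{tabular}
\end{table}

Over $\R$ one always has $r\le2$. Over $\mathbb Q$ or a $p$-adic field, every $r\geq 1$ occurs.

We return to a general pair $(G,V)$. For a character $\mu$ of $S$, let $E_\mu$ be the
space of $U$-fixed vectors of weight $\mu$ in $V$. The third theorem, in its last part,
shows that the existence of a minimum does not depend on a Lie bracket.

\begin{thm}\label{C}
Let $k$ be perfect.
\begin{enumerate}
\item Among the $G$-orbits in $\PP(V)$ having a $k$-point, the minimal ones are exactly
the orbits $G[v]$ with $0\ne v\in E_\mu(k)$ for some $\mu$. Two such points $[v]$ are
$G$-conjugate if and only if they are $L$-conjugate.
\item Let $V$ be irreducible over $k$, with highest restricted weight $\mu$.
If $L$ has a dense orbit in $\PP(E_\mu)$, there is exactly one minimal orbit in {\rm(1)}.
If it does not and $k$ is infinite, there are infinitely many.
\item Suppose that $V$ is irreducible over $k$, that $S$ acts non-trivially, and that
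$V$ has finitely many nilpotent orbits. Then the non-zero nilpotent orbits meeting $V(k)$
have a minimum $\Omin$. It contains $E_\mu(k)\setminus\{0\}$, and this inclusion induces a bijection
\[
\{\,L(k)\text{-orbits in }E_\mu(k)\setminus\{0\}\,\}\longrightarrow
\{\,G(k)\text{-orbits in }\Omin(k)\,\}.
\]
\end{enumerate}
\end{thm}

The fourth theorem concerns local fields. Put $H=G(k)$ if $k$ is a $p$-adic field
(of characteristic zero), and let $H$ be the identity component of $G(\R)$ if $k=\R$.

\begin{thm}\label{D}
Let $k$ be $\R$ or a $p$-adic field, and let $V$ be as in Theorem {\rm\ref{C}(3)}.
\begin{enumerate}
\item The non-zero nilpotent $H$-orbits in $V(k)$ that are minimal for the analytic
closure ordering are exactly the $H$-orbits in $\Omin(k)$.
\item Let $k=\R$ and let $K$ be a maximal compact subgroup of $H$. There are two such
orbits if $V^K\ne0$, and there is one if $V^K=0$.
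\item Let $k$ be $p$-adic, $G$ simply connected and absolutely almost simple, and $V=\g$.
With $s=[k^\times:k^{\times2}]$, the number of such orbits is
\[
\begin{cases}
s&\text{for split $Sp_{2n}$, and for $SL_2(D)$ with $D$ a central division algebra},\\
s-1&\text{for non-split groups of type $C_n$},\\
2&\text{for groups of outer type $A_n$},\\
1&\text{in all other cases}.
\end{cases}
\]
\end{enumerate}
\end{thm}

Isotropy representations of symmetric pairs have finitely many nilpotent orbits
\cite{KR}. We therefore obtain the following.

\begin{cor}
Let $\mathfrak h+\mathfrak q$ be the eigenspace decomposition of a real semisimple Lie
algebra under an involution, and let $H$ be the connected group of inner automorphisms
with Lie algebra $\mathfrak h$. Suppose that $H$ acts irreducibly on $\mathfrak q$ with
non-compact image. Then there is a smallest non-zero nilpotent $H_{\mathbb C}$-orbit
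meeting $\mathfrak q$. Its real points form two $H$-orbits if a maximal compact subgroup
of $H$ fixes a non-zero vector of $\mathfrak q$, and one $H$-orbit otherwise.
\end{cor}

The same holds for the degree one part of a cyclically graded real semisimple Lie
algebra, by the finiteness theorem of \cite{V1}.

The closest earlier work is \cite{Ok}. For $k=\R$ and $V=\g$, the condition $\g^K\ne0$
means that $\g$ is of Hermitian type, and the theorems above give back
\cite[Theorems 1.1--1.4]{Ok}. Those results are used in the study of small representations
of real groups \cite{HKM,Ko}. Okuda's proof of uniqueness rests on $\mathfrak{sl}_2$-triples
and Malcev's conjugacy theorem. It can be adapted to Lie algebras over other fields of
characteristic zero, where the structure of $\g_\lambda$ is classical (see \cite{Se}).
These tools are not available for general modules or in small characteristic.
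We use instead semistability for the anisotropic part of $L$. To our knowledge,
Theorem \ref{A} over arbitrary fields and Theorem \ref{C}(3) are new.

\begin{rem}
Several ingredients and special cases are due to others.
\begin{itemize}
\item Lemma \ref{degen} is a form of the limit argument of \cite[Lemma 3.1]{Ok} and of
Rosenlicht's fixed point theorem. Lemma \ref{rigid} is an elementary case of the theory
of Kempf \cite{Ke} and Hesselink \cite{He}. The normal form in Lemma \ref{normal} is that
of Richardson, R\"ohrle and Steinberg \cite{RRS}. We include proofs of the versions we need.
\item In characteristic zero, Knop and Kr\"otz \cite{KK} show that varieties of $k$-rank
zero are parabolically induced from anisotropic actions. Theorem \ref{C}(1) is a close
relative of that result. For compact orbits of real groups on projective spaces, see
Benoist and Quint \cite{BQ}.
\item The criterion in Theorem \ref{D}(2) comes from the Cartan--Helgason theorem and
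Vinberg's work on invariant cones \cite{V2}. For classical groups, Theorem \ref{D}(3) can
also be extracted from the classification of forms; see \cite{Ne,Ts}.
\end{itemize}
\end{rem}

Section \ref{s2} contains preliminaries on highest restricted weight spaces and Tits
indices. Theorems \ref{A} and \ref{B} are proved in Section \ref{s3}, Theorem \ref{C} in
Section \ref{s4}, and Theorem \ref{D} in Section \ref{s5}.

\section{Preliminary results}\label{s2}

In this section $k$ is arbitrary.

\subsection{Notation and known facts}
Choose a maximal $k$-torus $T\supset S$ and a Borel subgroup $B$ over $\bar k$ with
$T\subset B\subset P$. Give $X^*(T)\otimes\R$ an inner product invariant under the Weyl
group $W$ and the Galois group, and let $\fa$ be the subspace of Galois invariants.
We identify $X^*(S)\otimes\R$ with $\fa$, so that restriction to $S$ becomes the orthogonal
projection $\chi\mapsto\bar\chi$. Every element of the restricted Weyl group is induced
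by an element of $W$. We write $\alpha^\vee=2\alpha/|\alpha|^2$.

The set $\Phi_0$ of roots of $L$ consists of the roots orthogonal to $\fa$. We have $L=SM$,
where $M$ is the anisotropic reductive $k$-group generated by the derived group of $L$ and
the maximal anisotropic subtorus $T_{\rm an}$ of $T$. Restriction to $T_{\rm an}$ is the
projection onto $\fa^\perp$.

For a restricted root $a$, let $U_a$ be its root group. For dominant $\mu\in\fa$, let
$P_\mu\supset P$ be the parabolic $k$-subgroup generated by $L$ and the $U_a$ with $\ip a\mu\ge0$.

\begin{fact}[{\cite[\S\S18, 20, 21]{Bo}, \cite[Proposition C.2.24]{CGP}}]\label{BT}
\begin{enumerate}
\item If $k$ is infinite, $G(k)$ is dense in $G$.
\item The map $G(k)\to(G/P_\mu)(k)$ is surjective. The group $P_\mu(k)$ is generated by
$L(k)$ and the $U_a(k)$ with $\ip a\mu\ge0$.
\item If $1\ne u\in U_a(k)$, then $u\in U_{-a}(k)\,n\,U_{-a}(k)$ for some $n\in N_G(S)(k)$
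that induces the reflection in $a$.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Corollary 4.3 and the remark after Corollary 4.4]{Ke}}]\label{Kempf}
If $k$ is perfect and a connected anisotropic reductive $k$-group acts on an affine
$k$-variety, then the orbit of every $k$-point is closed.
\end{fact}

\begin{fact}[{\cite[\S\S2.7--2.8]{Ja}, \cite{HS}}]\label{fin}
In every characteristic, $\g$ has finitely many nilpotent orbits.
\end{fact}

If $V$ has finitely many nilpotent orbits, then each of them is stable under scalars.
Indeed, $\{t: tv\in Gv\}$ is then a subgroup of finite index in the divisible group
$\bar k^\times$. In that situation we pass freely between non-zero nilpotent orbits and
their images in $\PP(V)$.

\subsection{Highest restricted weight spaces}
Each $E_\mu$ is a $P$-submodule defined over $k$.

\begin{lem}\label{top}
Suppose $E_\mu\ne0$, and let $V'$ be the $G$-module it generates. Then $\mu$ is dominant,
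it is the highest $S$-weight of $V'$, and $V'_\mu=E_\mu$. Every $S$-weight $\nu$ of $V'$
satisfies $|\nu|\le|\mu|$. The group $P_\mu$ preserves $E_\mu$ and has the same image in
$GL(E_\mu)$ as $L$, and $P_\mu(k)$ has the same image as $L(k)$.
\end{lem}

\begin{proof}
Let $U^-$ be opposite to $U$. Since $U^-P$ is dense in $G$, the set $U^-E_\mu$ spans $V'$.
Hence $V'_\mu=E_\mu$, and $\mu-\nu$ is a sum of positive restricted roots for every weight
$\nu$. The weights are permuted by the restricted Weyl group. So $\mu$ is dominant, and to
bound $|\nu|$ we may take $\nu$ dominant. Then $|\mu|^2-|\nu|^2=\ip{\mu-\nu}{\mu+\nu}\ge0$.
If $\ip a\mu\ge0$, then $|\mu+ja|>|\mu|$ for all $j\ge1$, so $U_a$ fixes $E_\mu$ pointwise.
Now apply Fact \ref{BT}(2).
\end{proof}

Fix a cocharacter $\gamma$ of $S$ that is positive on the positive restricted roots and
separates the $S$-weights of $V$. The \emph{top weight} of a non-zero submodule is its
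$S$-weight on which $\gamma$ is largest.

\begin{lem}\label{degen}
Let $0\ne v\in V(k)$ generate the $G$-module $V'$, with top weight $\nu$. Then
$V'_\nu\subset E_\nu$, and $\overline{G[v]}$ contains a $k$-point of $\PP(V'_\nu)$.
\end{lem}

\begin{proof}
The inclusion holds because $U$ raises $\gamma$-weights. The $\nu$-component $(gv)_\nu$
is not identically zero on $G$. If $k$ is infinite, it is therefore non-zero for some
$g\in G(k)$, and $\gamma(t)[gv]\to[(gv)_\nu]$ as $t\to\infty$. If $k$ is finite, the same
argument gives a point of the projective $k$-variety $\overline{G[v]}\cap\PP(V'_\nu)$ over
the rational function field $k(x)$. This point specializes at $x=0$ to a $k$-point.
\end{proof}

Call $v\in E_\mu$ \emph{semistable} if $0\notin\overline{Mv}$. Equivalently, some
homogeneous $M$-invariant polynomial of positive degree is non-zero at $v$ \cite{MFK}.
The semistable vectors form a $P_\mu$-stable open cone $E_\mu^{\sst}$. We have
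\begin{equation}\label{hull}
v\in E_\mu^{\sst}\ \Longrightarrow\
\mu\text{ lies in the convex hull of the $T$-weights of }v,
\end{equation}
since otherwise a cocharacter of $T_{\rm an}$ would contract $v$ to $0$.

\begin{lem}\label{rigid}
Let $v\in E_\mu$ and $g\in G$, and suppose $gv\in E_\nu^{\sst}$. Then $\nu=\mu$ and
$g\in P_\mu$. In particular $gv\in Lv$, and $v$ is semistable.
\end{lem}

\begin{proof}
Write $g=b'nb$, where $b,b'\in B$ and $n$ represents $w\in W$. Then $bv\in E_\mu$ and
$nbv\in E_\nu^{\sst}$. The $T$-weights of $bv$ lie in $\mu+\fa^\perp$, so \eqref{hull} gives
$w^{-1}\nu\in\mu+\fa^\perp$. The unique shortest vector of this affine space is $\mu$,
while $|\nu|\le|\mu|$ by Lemma \ref{top}. Thus $w^{-1}\nu=\mu$. Both $\mu$ and $\nu$ are
dominant, so they are equal, and $w$ is a product of reflections in roots orthogonal to
$\mu$. Hence $g\in P_\mu$.
\end{proof}

\begin{lem}\label{git}
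Let $E=E_\mu$ and suppose $E^{\sst}\ne\emptyset$.
\begin{enumerate}
\item If $0\neq v\in E$ and $Mv$ is closed, then $L[v]$ is closed in $\PP(E^{\sst})$.
\item If $L$ has a dense orbit in $\PP(E)$, then $\PP(E^{\sst})$ contains exactly one closed
$L$-orbit. It lies in the closure of every $L$-orbit in $\PP(E^{\sst})$.
\item If $\mu\ne0$ and $V$ has finitely many nilpotent orbits, then $L$ has a dense orbit in $\PP(E)$.
\end{enumerate}
\end{lem}

\begin{proof}
The groups $L$ and $M$ have the same orbits in $\PP(E)$.

(1) The open sets $\PP(E)_f=\{f\ne0\}$, for $f$ a homogeneous invariant of positive degree,
cover $\PP(E^{\sst})$. If $f(v)=0$, then $M[v]$ misses $\PP(E)_f$. Otherwise the projection
$\{f=f(v)\}\to\PP(E)_f$ is finite, so the image of $Mv$ is closed.

(2) The quotient $\PP(E^{\sst})/\!/M$ is a point, because the quotient map is constant on
a dense set. Each fibre of this map contains exactly one closed orbit \cite{MFK}, and every
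orbit closure contains a closed orbit.

(3) All vectors of $E$ are nilpotent. By Lemma \ref{rigid}, $L$ has finitely many orbits in
the dense open set $E^{\sst}$.
\end{proof}

\subsection{The highest restricted root and the Tits index}
Here $G$ is isotropic and absolutely almost simple. Let $\Psi$ be the set of roots
$\alpha$ with $\bar\alpha=\lambda$. Then
$\g_\lambda=\bigoplus_{\alpha\in\Psi}\g_\alpha$ is the space $E_\lambda$ for $V=\g$.
Let $\Delta_0$ be the set of simple roots in $\Phi_0$. These are the non-distinguished
nodes of the index.

\begin{lem}\label{index}
Conditions {\rm(b), (c), (d)} of Theorem {\rm\ref{B}(1)} are each equivalent to
$\phi\ne\lambda$. When they hold, $\lambda^\vee$ and $r$ are as in Table \ref{T}, and the
last column of the table is $\ip{2\rho}{\lambda^\vee}$.
\end{lem}

\begin{proof}
The Galois action differs from the $*$-action by elements of $W(\Phi_0)$ \cite[\S6]{BT},
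and the $*$-action fixes $\phi$. So the average of $\phi$ over $W(\Phi_0)$ lies in $\fa$,
and therefore equals $\lambda$. Thus $\phi=\lambda$ if and only if $\phi\perp\Delta_0$,
which is the negation of (c). If $\phi=\lambda$, then $\Psi=\{\phi\}$, as no root is longer
than $\phi$. If $\Psi=\{\phi\}$, then $\phi$ is Galois invariant, so $\phi=\lambda$.

Applying (c) to the list of indices in \cite[Table II]{Ti} gives Table \ref{T}.
In the three rows with a parameter $d$, the averaging permutes
$\varepsilon_1,\dots,\varepsilon_d$, and in type $A$ also the last $d$ coordinates.
This gives $\lambda$. In the other rows, $\lambda^\vee$ is determined by three properties:
it vanishes on $\Delta_0$, it satisfies $\ip\phi{\lambda^\vee}=2$, and it is fixed by the
opposition involution (because $-\lambda\in W\lambda$). The numerical entries follow.
\end{proof}

\section{Proofs of Theorem \ref{A} and Theorem \ref{B}}\label{s3}

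We keep the setting of the last subsection. Fix Chevalley root vectors $e_\alpha$ and root
homomorphisms $x_\alpha$ over a separable closure of $k$. If there are two root lengths,
let $\phi_s$ be the highest short root. The proofs rest on three lemmas.

\begin{lem}\label{sub}
Let $X\in\g$ be not fixed by $G$, and let $V'$ be the $G$-module it generates. Then either
$\g_\phi\subset V'$, or $p$ is special and the non-zero $T$-weights of $V'$ are exactly the
short roots. If $p$ is special, the line $\g_{\phi_s}$ is $B$-stable.
\end{lem}

\begin{lem}\label{division}
Every non-zero element of $\g_\lambda(k)$ is semistable.
\end{lem}

\begin{lem}\label{normal}
If $p$ is not special, then $\g_\lambda^{\sst}$ is a single $L$-orbit. It contains
$e_{\beta_1}+\dots+e_{\beta_r}$ for some mutually orthogonal long roots $\beta_i\in\Psi$
with $\sum\beta_i^\vee=\lambda^\vee$.
\end{lem}

We first deduce the theorems, and prove the lemmas afterwards.

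\begin{proof}[Proof of Theorem \ref{A} and Theorem \ref{B}(3)]
Let $X\in\g(k)$ be not fixed by $G$; for instance, $X$ may be any non-zero nilpotent
element. Let $V'$ be the module it generates.

\emph{Case 1: $p$ is not special.} By Lemmas \ref{division} and \ref{normal},
$\g_\lambda(k)\setminus\{0\}$ lies in one nilpotent orbit $\Omin$. By Lemmas \ref{sub}
and \ref{degen}, $\overline{G[X]}$ contains $\PP(\Omin)$.

\emph{Case 2: $p$ is special and $\dim\g_\lambda\ge2$.} By Lemma \ref{index}, the index is
$B_{n,1}$, $F_{4,1}^{21}$, or $C^{(d)}_{n,\ell}$ with $d\ge2$. So $p=2$. In each case
$\phi-\phi_s$ is a combination of roots in $\Delta_0$, so $V'$ has top weight $\lambda$ by
Lemma \ref{sub}. By Lemmas \ref{degen} and \ref{division}, $\overline{G[X]}$ meets
$\PP(\g_\lambda^{\sst})$. By Fact \ref{fin} and Lemma \ref{git}, it therefore contains the
unique closed $L$-orbit $Z$ of $\PP(\g_\lambda^{\sst})$. It remains to identify $Z$ and to
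find a $k$-point on it.

For $B_{n,1}$ and $F_{4,1}^{21}$ we have $\lambda=\phi_s$. Thus $\phi_s$ is Galois invariant
and the line $\g_{\phi_s}$ is defined over $k$. It is semistable by Lemma \ref{division}.
It is $B$-stable, so its $L$-orbit is complete. Hence $Z=L[e_{\phi_s}]$.

For $C^{(d)}_{n,\ell}$, the group $L$ acts on $\g_\lambda$ over $\bar k$ as $GL_d$ acts on
symmetric $d\times d$ matrices, by $A\mapsto gA\,{}^tg$. The short root spaces span the
subspace $E'$ of matrices with zero diagonal. This subspace is defined over $k$, because the
Galois group preserves root lengths. As $p=2$, it is the $L$-stable space of alternating
matrices. A singular matrix is conjugate to one whose last row and column vanish, and by
\eqref{hull} it is not semistable. So every non-zero element of $E'(k)$ is non-singular, by
Lemma \ref{division}. The non-singular alternating matrices form one $L$-orbit, which is
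therefore $E'\cap\g_\lambda^{\sst}$. Its image in $\PP(\g_\lambda^{\sst})$ is closed and has
a $k$-point, so it is $Z$. It contains the vector given in Theorem \ref{B}(3).

\emph{Case 3: $p$ is special and $\dim\g_\lambda=1$.} By \cite[Table II]{Ti}, $G$ is split
or has type $B_n$ and $k$-rank at least $2$. So both $\phi$ and $\phi_s$ lie in $\fa$, and
$[e_\phi]$ and $[e_{\phi_s}]$ are $k$-points. They are fixed by $B$, so their orbits in
$\PP(\g)$ are closed. The two orbits are distinct, because a closed orbit has only one
$B$-fixed point. By Lemma \ref{sub}, the top weight space of $V'$ is $\g_\phi$ or
$\g_{\phi_s}$; here we use that no short root other than $\phi_s$ projects to $\phi_s$.
By Lemma \ref{degen}, $\overline{G[X]}$ contains one of the two orbits.

Finally consider the dimension bound in Cases 1 and 2. It is clear if $X$ is nilpotent.
Otherwise $\PP(\Omin)$ lies in the boundary of $G[X]$, and so
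$\dim\Omin-1<\dim G[X]\le\dim GX$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(1) and (2)]
If $\dim\g_\lambda=1$, then $\g_\phi$ is defined over $k$. Conversely, suppose that
$Ge_\phi$ has a $k$-point. The orbit $G[e_\phi]$ is closed, so it meets
$\PP(\g_\lambda^{\sst})$ by Lemmas \ref{degen} and \ref{division}. By Lemma \ref{rigid},
$e_\phi$ is semistable, and \eqref{hull} gives $\phi=\lambda$. Together with
Lemma \ref{index}, this proves (1).

The representative in (2) is given by Lemma \ref{normal}. By Lemma \ref{rigid}, the map
$G\times^{P_\lambda}\g_\lambda^{\sst}\to\Omin$ is bijective. For a positive root $\alpha$
we have $|\bar\alpha|\le|\lambda|$, so the integer $\ip\alpha{\lambda^\vee}$ is $0$, $1$ or
$2$, and it is $2$ exactly when $\alpha\in\Psi$. Hence
\[
\dim\Omin=\dim G/P_\lambda+\dim\g_\lambda=\sum_{\alpha>0}\ip\alpha{\lambda^\vee}.
\]
For $p=0$, the $\mathfrak{sl}_2$-triples of the $\beta_i$ commute. Their sum is a triple
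whose neutral element is the dominant element $\lambda^\vee$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{sub}]
If $V'$ had no non-zero weight, all root groups would act trivially on it, and $G$ would fix
$X$. So, by $W$-invariance, $V'$ contains $\g_\phi$ or $\g_{\phi_s}$. Suppose there are two
root lengths, and put $m=|\phi|^2/|\phi_s|^2$. Let $\delta$ be a positive root such that
$\phi_s+\delta$ is a root; one example is $\delta=\phi-\phi_s$. Then $\phi_s+\delta$ is long,
and it is the end of a $\delta$-string of $m+1$ roots. Therefore
\[
x_\delta(t)e_{\phi_s}=e_{\phi_s}\pm mt\,e_{\phi_s+\delta}.
\]
Both assertions follow, since $p$ is special exactly when $p=m$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{division}]
Since $2\lambda$ is not a restricted root, $U_\lambda$ is the direct product of the root
groups of the $\alpha\in\Psi$. The map
$\exp\colon\sum t_\alpha e_\alpha\mapsto\prod x_\alpha(t_\alpha)$ is an $S$-equivariant
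isomorphism of varieties $\g_\lambda\to U_\lambda$, and its differential at $0$ is the
identity. It is the only such map, because a polynomial self-map of $\g_\lambda$ commuting
with scalars is linear. Hence $\exp$ is $L$-equivariant and defined over $k$.

Choose a positive multiple $\nu$ of $\lambda$ lying in $X^*(T)$, and take the simple
$G$-module over $\bar k$ with highest weight $\nu$. Its weights have length at most $|\nu|$,
and $-\nu\in W\nu$ is one of them. Let $v^-\ne0$ have weight $-\nu$, and let $\xi$ be the
coordinate along the highest weight line. By the bound on lengths, $v^-$ and $\xi$ are fixed
by $U_{-\lambda}$ and by the root groups of $L$. They are also fixed by $T_{\rm an}$, since
$\nu\in\fa$. So
\[
f(X)=\xi(\exp(X)v^-)
\]
is an $M$-invariant polynomial on $\g_\lambda$ with $f(0)=0$.

Let $0\ne X\in\g_\lambda(k)$. By Fact \ref{BT}(3), $f(X)=\xi(nv^-)$, where $n$ induces the
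reflection in $\lambda$. The vector $nv^-$ has $S$-weight $\nu$. By the bound on lengths,
the only $T$-weight projecting to $\nu$ is $\nu$ itself. Thus $f(X)\ne0$, and $X$ is semistable.
\end{proof}

\begin{proof}[Proof of Lemma \ref{normal}]
A sum of two roots in $\Psi$ is neither a root nor zero, so all inner products in $\Psi$
are non-negative.

\emph{Step 1: each short $\alpha\in\Psi$ is the midpoint of two long roots in $\Psi$.}
The long roots of $\Psi$ form a non-empty Galois stable set, so their average is $\lambda$.
As $\ip\alpha\lambda>0$, there is a long $\beta\in\Psi$ with $\ip\alpha\beta>0$. Then
$m=\ip\beta{\alpha^\vee}$ is $2$ or $3$. The long root $\beta'=m\alpha-\beta$ projects to
$(m-1)\lambda$. Hence $m=2$ and $\beta'\in\Psi$. In particular, if $\Psi$ contains a short
root, then $p\ne2$.

\emph{Step 2: normal form.} Suppose that $X\in\g_\lambda$ has been brought by $L$ to the form
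\[
X=c_1e_{\beta_1}+\dots+c_je_{\beta_j}+X'\qquad(j\ge0,\ c_i\ne0),
\]
where the $\beta_i\in\Psi$ are long and mutually orthogonal, and $X'$ is supported on the set
$\Psi'$ of roots of $\Psi$ orthogonal to every $\beta_i$. If $\delta\in\Phi_0$ is orthogonal
to every $\beta_i$, then $x_\delta(t)$ fixes the $e_{\beta_i}$, because the $\beta_i$ are long.
So it preserves this form. We show that $j$ can be increased if $X'\ne0$.

Suppose first that only short roots occur in $X'$, and let $\alpha=(\beta+\beta')/2$ be one
of them, as in Step 1. Non-negativity of inner products gives $\beta,\beta'\in\Psi'$.
The coefficient of $e_\beta$ in $x_{\beta-\alpha}(1)X'$ is $\pm2$ times the coefficient of
$e_\alpha$ in $X'$, so it is non-zero. We may therefore assume that some long root
$\beta\in\Psi'$ occurs in $X'$, with coefficient $c\ne0$.

Every other $\alpha\in\Psi'$ has degree $\ip\alpha{\beta^\vee}$ equal to $0$ or $1$.
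If the degree is $1$, then $\alpha-\beta\in\Phi_0$ has degree $-1$. So $x_{\alpha-\beta}(t)$
leaves $c$ unchanged and changes the degree one part of $X'$ by exactly $\pm tc\,e_\alpha$.
We can thus remove the whole degree one part, and we put $\beta_{j+1}=\beta$.
The process ends with $X=\sum_{i\le j}c_ie_{\beta_i}$. Using $T$, we make all $c_i$ equal to $1$.

\emph{Step 3: semistable vectors have open orbits.} Let $X=\sum_{i\le j}e_{\beta_i}$ be
semistable. By \eqref{hull}, $\lambda=\sum t_i\beta_i$ with $\sum t_i=1$. Pairing with
$\beta_i$ gives $t_i=|\lambda|^2/|\phi|^2=1/r$. So $j=r$ and $\sum\beta_i^\vee=\lambda^\vee$.

The tangent space of $LX$ at $X$ contains every $e_{\beta_i}$, since $TX$ is open in their
span. Let $\alpha\in\Psi$ be different from all $\beta_i$. Since $\ip\alpha{\lambda^\vee}=2$,
we have $\ip\alpha{\beta_i^\vee}=1$ for some $i$. Put $\delta=\alpha-\beta_i\in\Phi_0$.
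For $l\ne i$ we have $\ip\delta{\beta_l}\ge0$, so $\delta+\beta_l$ is too long to be a root.
Hence $[e_\delta,X]=\pm e_\alpha$. The tangent space is therefore all of $\g_\lambda$, and
$LX$ is open. There is at most one open orbit, and $\g_\lambda^{\sst}\ne\emptyset$ by
Lemma \ref{division}.
\end{proof}

\section{Minimal orbits in arbitrary representations}\label{s4}

In this section $k$ is perfect and $(G,V)$ is arbitrary. By Fact \ref{Kempf} and
Lemma \ref{git}(1),
\begin{equation}\label{closed}
0\ne v\in E_\mu(k)\ \Longrightarrow\
v\in E_\mu^{\sst}\text{ and $L[v]$ is closed in }\PP(E_\mu^{\sst}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{C}]
(1) By Lemma \ref{degen}, the closure of any orbit with a $k$-point contains an orbit $G[v]$
with $0\ne v\in E_\mu(k)$ for some $\mu$. We must show that the boundary of such an orbit
has no $k$-point. Suppose it has one. By Lemma \ref{degen} again, the boundary contains a
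point $[v']$ with $v'\in E_\nu(k)$, and $v'$ is semistable by \eqref{closed}.
Since $\overline{L[v]}$ is $P$-stable and $G/P$ is complete,
$\overline{G[v]}=G\cdot\overline{L[v]}$. So $v'=gv''$ with $[v'']\in\overline{L[v]}$.
By Lemma \ref{rigid}, $v''$ is semistable, and then $[v'']\in L[v]$ by \eqref{closed}.
Thus $[v']\in G[v]$, a contradiction. The statement on conjugacy follows from Lemma \ref{rigid}.

(2) A non-zero $E_\nu$ generates $V$. By Lemma \ref{top}, $E_\mu=V_\mu$ is therefore the only
one. If $L$ has a dense orbit in $\PP(E_\mu)$, then \eqref{closed} and Lemma \ref{git}(2) show
that $\PP(E_\mu)(k)$ lies in one $L$-orbit. If $k$ is infinite and there are finitely many
minimal orbits, then finitely many $L$-orbits cover the dense set $\PP(E_\mu)(k)$, and one of
them is dense.

(3) We have $\mu\ne0$ by Lemma \ref{top}, so $S$ acts on $E_\mu$ by all non-zero scalars.
By Lemma \ref{git}(3) and the proof of (2), $E_\mu(k)\setminus\{0\}$ lies in one $L$-orbit.
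It thus lies in one nilpotent $G$-orbit $\Omin$, which is the minimum by Lemma \ref{degen}.

Let $x\in\Omin(k)$, and write $x=gv$ with $v\in E_\mu(k)$. For
$\sigma\in\operatorname{Gal}(\bar k/k)$, the element $g^{-1}\sigma(g)$ fixes $v$, so it lies
in $P_\mu$ by Lemma \ref{rigid}. As $k$ is perfect, $gP_\mu$ is a $k$-point of $G/P_\mu$.
By Fact \ref{BT}(2), $g\in g_0P_\mu$ for some $g_0\in G(k)$, and then $g_0^{-1}x\in E_\mu(k)$.
This proves surjectivity. If two non-zero vectors of $E_\mu(k)$ are conjugate under $G(k)$,
they are conjugate under $P_\mu(k)$ by Lemma \ref{rigid}, and hence under $L(k)$ by
Lemma \ref{top}. This proves injectivity.
\end{proof}

\begin{rem}
Theorem \ref{C}(1) fails over imperfect fields. Take $G$ of index $B_{2,1}$ over
$\mathbb F_2(x,y)$ and $V=\g$. In Case 2 of Section \ref{s3}, the orbit $Z$ is the single point
$[e_{\phi_s}]$, whereas $\dim\g_\lambda=3$. So most non-zero vectors of $\g_\lambda(k)$ have
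non-minimal orbits.
\end{rem}

\section{$H$-orbits in $\Omin(k)$ over local fields}\label{s5}

We keep the hypotheses of Theorem \ref{D} and put $E=E_\mu$. We use the following standard
fact \cite[\S\S3.1, 6.4]{PR}. If $Y$ is a homogeneous space of a linear algebraic $k$-group
$J$, then $J(k)$ has finitely many orbits in $Y(k)$, and they are open. For $k=\R$ the same
holds for the identity component of $J(\R)$.

\subsection{The analytic closure ordering}

\begin{proof}[Proof of Theorem \ref{D}(1)]
An $H$-orbit in $\Omin(k)$ is closed in $\Omin(k)$, and the only other $k$-point of the
Zariski closure of $\Omin$ is $0$. So such an orbit is minimal.

Conversely, let $v\in V(k)$ be non-zero and nilpotent. The set $(Gv)(k)$ is stable under
$k^\times$ and consists of finitely many $H$-orbits. Hence there is an even $e>0$ with
$t^eHv=Hv$ for all $t\in k^\times$. Since $H$ is Zariski dense and $V$ is irreducible,
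$(hv)_\mu\ne0$ for some $h\in H$. As $t\to0$, the vectors
$t^{e\ip\mu\gamma}\gamma(t^{-e})hv\in Hv$ converge to $(hv)_\mu\in\Omin(k)$.
So if $Hv$ is minimal, it lies in $\Omin(k)$.
\end{proof}

\subsection{The real case}

\begin{proof}[Proof of Theorem \ref{D}(2)]
We have $G(\R)=H\cdot S(\R)$ \cite[\S14]{BT}. By Theorem \ref{C}(3), every $H$-orbit in
$\Omin(\R)$ therefore meets $E(\R)\setminus\{0\}$. This set is the set of real points of one
$L$-orbit, so the identity component of $L(\R)$ is transitive on each of its connected
components. Fix $0\ne v\in E(\R)$. The orbits in question are then $Hv$ and $-Hv$.
Let $\pi$ be the projection onto $V^K$ given by averaging over $K$.

Suppose $-v\in Hv$. The Iwasawa decomposition gives $Hv=\R_{>0}Kv$. So $-\pi(v)$ is a
positive multiple of $\pi(v)$, and $\pi(v)=0$. Thus $\pi$ vanishes on $Hv$, which spans $V$.
Hence $V^K=0$.

Suppose $-v\notin Hv$. Then $\dim E=1$, and $L(\R)\cap H$ acts on $v$ by positive scalars.
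Define $\xi$ by $x_\mu=\xi(x)v$. The function $h\mapsto\xi(hv)$ is positive on the dense subset
$U^-(\R)(L(\R)\cap H)U(\R)$ of $H$. So it is non-negative on $K$, and it equals $1$ at the
identity. Hence $\xi(\pi(v))>0$ and $V^K\ne0$.
\end{proof}

\subsection{The $p$-adic case}

\begin{proof}[Proof of Theorem \ref{D}(3)]
By Theorem \ref{C}(3), we must count the $L(k)$-orbits in $\g_\lambda(k)\setminus\{0\}$.

Suppose $\dim\g_\lambda=1$, and let $L_\lambda\supset L$ be the Levi subgroup of $P_\lambda$.
By Lemma \ref{top}, the number of orbits is $[k^\times:\phi(L_\lambda(k))]$. The derived group
$L_\lambda'$ is simply connected, so $H^1(k,L_\lambda')=1$ by Kneser's theorem
\cite[Theorem 6.4]{PR}. Thus $L_\lambda(k)$ maps onto $C(k)$, where $C=L_\lambda/L_\lambda'$.
The fundamental weights occurring in $\phi$ form a basis of $X^*(C)$.
\begin{itemize}
\item In type $C_n$, including $A_1$, the group is split and $\phi=2\varpi_1$. The index is $s$.
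\item In type $A_n$ with $n\ge2$ we have $\phi=\varpi_1+\varpi_n$. For inner forms this is the
product map on $\mathbb G_m^2$, and the index is $1$. For outer forms it is the norm of a
quadratic extension, and the index is $2$.
\item In the other types $\phi$ is a fundamental weight, and the index is $1$.
\end{itemize}

Suppose $\dim\g_\lambda\ge2$. By Table \ref{T} and the list of $p$-adic indices in \cite{Ti},
either $G=SL_n(D)$ with $n\ge2$ and $D\ne k$ a central division algebra, or $G$ is non-split
of type $C$. (The groups of index $B_{2,1}$ belong to the second family.) The reduced norm
$\operatorname{Nrd}\colon D^\times\to k^\times$ is surjective for every central division algebra $D$.

For $SL_n(D)$ we have $\g_\lambda(k)=D$. The group $L(k)$ consists of the tuples $(a_i)$ with
$\prod\operatorname{Nrd}a_i=1$, acting by $x\mapsto a_1xa_n^{-1}$. For $n\ge3$ this is transitive
on $D^\times$. For $n=2$ it preserves $\operatorname{Nrd}x$ modulo squares. If
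$\operatorname{Nrd}x'=t^2\operatorname{Nrd}x$, choose $a_2$ of reduced norm $t^{-1}$ and put
$a_1=x'a_2x^{-1}$. Then $(a_1,a_2)\in L(k)$ sends $x$ to $x'$. So there are $s$ orbits.

In type $C$, the group $G$ is the unitary group of an isotropic hermitian form over the
quaternion division algebra $D$. The space $\g_\lambda(k)$ consists of the pure quaternions,
and $L(k)$ acts through the maps $x\mapsto ax\bar a$, $a\in D^\times$. The square class of
$x^2\in k^\times$ is invariant. It takes exactly the $s-1$ non-trivial values, since $D$ is a
division algebra containing every quadratic extension of $k$. We show that it determines the orbit.

Choose a pure $y\ne0$ with $xy=-yx$, and let $\operatorname{Nm}$ be the norm of $k(x)/k$.
For $c\in k(x)^\times$, the elements $a=c$ and $a=cy$ multiply $x$ by $\operatorname{Nm}(c)$ and
$y^2\operatorname{Nm}(c)$, respectively. The norms have index $2$ in $k^\times$, and $y^2$ is not
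a norm. So the orbit of $x$ contains $k^\times x$. If $x'$ has the same invariant as $x$, we may
therefore assume $x'^2=x^2$. By the Skolem--Noether theorem,
$x'=axa^{-1}=(\operatorname{Nrd}a)^{-1}ax\bar a$ for some $a$. Hence $x'$ lies in the orbit of $x$.
\end{proof}

\end{document}
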